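\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\kk}{\lceil k/2\rceil}

\begin{document}

\title[Exact congruences for the parity of the crank]{The exact powers of $5$ in the congruences for the parity of the crank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(n)$ be the excess of partitions of $n$ with even crank over those with odd crank. Choi, Kang and Lovejoy proved that $5^{\kk}$ divides $C(n)$ when $5^k$ divides $24n-1$. We show that this is not best possible and find the correct exponent, which follows a pattern of period $12$ in $k$. For instance, $C(625n+224)\equiv 0\pmod{125}$. The corrected family is complete: $C(n)$ satisfies no other congruence, to any modulus, on a progression whose common difference is a prime power. With an auxiliary prime we raise the exponent by any prescribed amount, uniformly in $k$. These results answer both questions posed by Choi, Kang and Lovejoy.
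\end{abstract}
\maketitle

\section{Introduction}

The \emph{crank} of a partition with no ones is its largest part. For a partition with $\mu>0$ ones, it is the number of parts exceeding $\mu$, minus $\mu$. Andrews and Garvan \cite{AG} introduced this statistic to explain Ramanujan's congruences for the partition function $p(n)$. Let $M_e(n)$ and $M_o(n)$ count the partitions of $n$ with even and with odd crank, and put $C(n):=M_e(n)-M_o(n)$. With the usual convention at $n=1$,
\begin{equation}\label{gen}
\sum_{n=0}^\infty C(n)q^n=\frac{(q;q)_\infty^3}{(q^2;q^2)_\infty^2}=1-3q+2q^2-q^3+5q^4-\cdots,
\end{equation}
where $(z;q)_\infty=\prod_{j\ge0}(1-zq^j)$. Given $n\geq 0$, we write
$$24n-1=5^kN,\qquad 5\nmid N.$$
Watson \cite{Watson} proved that $5^k$ divides $p(n)$, and Garvan \cite{Garvan} proved that $5$ divides $M_e(5n+4)$. Choi, Kang and Lovejoy extended Garvan's congruence to an infinite family.

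\begin{thm}\cite{CKL}\label{old}
For all $n\ge0$ we have $C(n)\equiv0\pmod{5^{\kk}}$.
\end{thm}

They closed their paper with two questions. Is $5$ the only prime $\ell$ with a congruence $C(\ell n+r)\equiv0\pmod\ell$? And can the exponent in Theorem \ref{old} be raised by one on subprogressions, as Lovejoy and Ono \cite{LO} did for $p(n)$?

Since then Chen, Chen and Garvan \cite{CCG} have found two-term congruences for $C(n)$ modulo powers of $7$. Wang \cite{Wang} has shown that a weakly holomorphic form of weight $1/2$ with a pole, such as \eqref{gen}, has congruences of the kind in the first question only for $\ell$ below a computable bound. The powers of $\ell$ dividing the iterates of a weakly holomorphic form under $U_\ell$ are studied in general, by means of slopes, in \cite{Up}. We know of no earlier improvement of the exponent in Theorem \ref{old}.

Our first result is that this exponent is too small for infinitely many $k$. Put
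$$\delta(n):=\begin{cases}
1,&\text{if $k\equiv3\pmod{12}$ and $N\equiv\pm2\pmod5$},\\
1,&\text{if $k\equiv5\pmod{12}$ and $N\equiv\pm1\pmod5$},\\
1,&\text{if $k\equiv0\pmod{12}$ and $k>0$},\\
0,&\text{otherwise}.
\end{cases}$$

\begin{thm}\label{family}
For all $n\ge0$ we have
$$C(n)\equiv0\pmod{5^{\kk+\delta(n)}}.$$
\end{thm}

For example, $k=3$ and $k=5$ give
\begin{align*}
C(625n+224)&\equiv C(625n+349)\equiv0\pmod{5^3},\\
C(15625n+2474)&\equiv C(15625n+11849)\equiv0\pmod{5^4},
\end{align*}
and indeed $C(224)=7237750=5^3\cdot57902$. The third case improves Theorem \ref{old} on a whole progression of Ramanujan's type: for $t\ge1$,
$$C(n)\equiv0\pmod{5^{6t+1}}\quad\text{if}\quad 24n\equiv1\pmod{5^{12t}}.$$
By Watson's theorem, $M_e(n)$ and $M_o(n)$ satisfy these congruences separately.

Next we show that Theorem \ref{family} is best possible, and that no other prime has such a family.

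\begin{thm}\label{complete}
Let $m\ge1$ and $r$ be integers. Suppose that $m$ has at most one prime factor greater than $3$, or that $24r\equiv1\pmod m$. Then
$$\gcd\{C(n):n\equiv r\ (\mathrm{mod}\ m)\}=\min\{5^{\kk+\delta(n)}:n\equiv r\ (\mathrm{mod}\ m)\},$$
where $n$ runs over nonnegative integers.
\end{thm}

In particular, if $\ell\neq5$ is prime then the numbers $C(\ell^cn+r)$ have no common factor, whatever $c$ and $r$ are. The case $c=1$ answers the first question. Further congruences do appear when the modulus involves both $5$ and a larger prime. Their existence for a fixed power of $5$ goes back to Treneer \cite{Treneer}. The following ones are explicit and hold for all $k$ at once, and the case $j=1$ answers the second question.

\begin{thm}\label{extension}
For each prime $\ell\ge7$ there is a positive integer $t_\ell\le6$, with $t_7=2$, such that the following holds. Let $k,j\ge1$, and let $\ell^e$ exactly divide $24n-1$. Then
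$$C(n)\equiv0\pmod{5^{\kk+j}}$$
provided that either
\begin{enumerate}
\item[(a)] $e\equiv-1\pmod{24\cdot5^j}$, or
\item[(b)] $e\equiv-1\pmod{2t_\ell\cdot5^{j-1}}$ and $j\le k$.
\end{enumerate}
\end{thm}

Thus every congruence in Theorem \ref{old} with $k\geq 1$ gains a factor $5$ when $7^3$ exactly divides $24n-1$. The first instance is
$$C(1715n+929)\equiv0\pmod{25}\quad\text{if}\quad n\not\equiv5\pmod7.$$

Part (b) comes from a more precise statement, in which the gains from different primes add up. Let $\pi$ denote the $5$-adic order, and let $\mathcal O$ be the ring of integers of the unramified quadratic extension of $\mathbb Q_5$. For a prime $\ell\ge7$, define polynomials in $x$ by $P_0=0$, $P_1=1$ and $P_{i+1}=xP_i-\ell^{-1}P_{i-1}$. If $\ell^{2i}$ is the largest even power of $\ell$ dividing $24n-1$, put
$$Q_{\ell,n}:=P_{i+1}-\leg{3(24n-1)/\ell^{2i}}{\ell}\ell^{-1}P_i.$$

\begin{thm}\label{hecke}
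There are constants $\lambda_\ell\in\mathcal O$, one for each prime $\ell\ge7$, with
\begin{equation}\label{lambda}
\lambda_\ell\equiv\frac15\,C\!\left(\frac{95\ell^2+1}{24}\right)+\leg{285}{\ell}\ell^{-1}\pmod5,
\end{equation}
such that whenever $k\ge1$ we have
$$\pi(C(n))\ge\kk+\min\Big\{k,\ \sum_{\ell\ge7}\pi\big(Q_{\ell,n}(\lambda_\ell)\big)\Big\}.$$
\end{thm}

Section 2 contains the proof of Theorem \ref{family}. The period $12$ arises because $U_{25}$ has two conjugate eigenvalues of $5$-adic order one, whose ratio has order $6$ modulo $5$. We prove Theorem \ref{complete} in Section 3, and Theorems \ref{extension} and \ref{hecke} in Section 4.

\section{Proof of Theorem \ref{family}}

We begin with the setting of \cite[Section 2]{CKL}, which is modelled on Gordon and Hughes \cite{GH}. Let $q=e^{2\pi i\tau}$, let $\eta$ be Dedekind's function, and put
$$g(\tau):=\frac{\eta(\tau)^3}{\eta(2\tau)^2}=\sum_Na(N)q^{N/24},\qquad\text{so that}\quad a(24n-1)=C(n).$$
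For $d$ prime to $6$, let $\sum b(N)q^{N/24}|U_d:=\sum b(dN)q^{N/24}$. Let $\theta:=q\,d/dq$. Define
$$F:=\frac{g(\tau)}{g(25\tau)},\qquad G:=\frac{\eta(\tau)^2\eta(10\tau)^4}{\eta(2\tau)^4\eta(5\tau)^2},\qquad\phi:=\frac{\eta(\tau)\eta(50\tau)^2}{\eta(2\tau)^2\eta(25\tau)}.$$
Then $\phi^2=G(\tau)G(5\tau)$. The function $G=q-2q^2+3q^3-6q^4+11q^5-\cdots$ is a Hauptmodul for $\Gamma_0(10)$, with its pole at the cusp $1/2$.

Put $u_\mu:=\phi^\mu|U_5$ and $v_\mu:=F\phi^\mu|U_5$. The following values are established in \cite{CKL}.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\mu$&$0$&$-1$&$-2$&$-3$&$-4$\\ \hline
$u_\mu$&$1$&$1$&$2G^{-1}-1$&$6G^{-1}-5$&$6G^{-2}-5$\\
$v_\mu$&$5G$&$-1$&$G^{-1}$&$-5$&$G^{-2}+5G^{-1}-25$\\ \hline
\end{tabular}
\end{center}
Both sequences satisfy the recurrence
\begin{equation}\label{newton}
u_\mu=\sigma_1u_{\mu-1}-\sigma_2u_{\mu-2}+\sigma_3u_{\mu-3}-\sigma_4u_{\mu-4}+\sigma_5u_{\mu-5},
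\end{equation}
where the $\sigma_i$ are the elementary symmetric functions of the five functions $\phi((\tau+\nu)/5)$. Their product is $\sigma_5=G^3$, and Newton's identities give
$$\sigma_1=5G-25G^2+25G^3,\quad\sigma_2=-15G^2+25G^3,\quad\sigma_3=-5G^2+15G^3,\quad\sigma_4=5G^3.$$
For $i\ge1$ we can therefore write
$$G^i|U_5=G^{-i}u_{2i}=\sum_{j\ge1}a_{ij}G^j,\qquad FG^i|U_5=G^{-i}v_{2i}=\sum_{j\ge1}b_{ij}G^j,$$
where the sums are finite and the coefficients are integers. The first bound below is in \cite{CKL}; the second is slightly stronger than the one given there.

\begin{lem}\label{entries}
We have $\pi(a_{ij})\ge(5j-i-6)/6$ and $\pi(b_{ij})\ge(5j-i-3)/6$. Moreover,
\begin{align*}
(a_{1j})&=(11,-60,175,-250,125,0,\dots),&a_{21}&=-24,&a_{22}&=675,\\
(b_{1j})&=(-20,305,-1475,3875,-5625,3125,0,\dots),&b_{21}&=24,&b_{31}&=-9.
\end{align*}
\end{lem}

\begin{proof}
Consider the valuation $\omega(\sum c_jG^j):=\min_j(\pi(c_j)-5j/6)$. We have $\omega(\sigma_i)\ge-i/2$. The inequalities $\omega(u_\mu)\ge-\mu/2-1$ and $\omega(v_\mu)\ge-\mu/2-1/2$ hold in the table, and hence for all $\mu\ge0$ by \eqref{newton}. Taking $\mu=2i$ gives the bounds.

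The recurrence gives $u_1=G-5G^2+5G^3$ and $v_1=-4G+30G^2-100G^3+125G^4$, and then the two first rows. It continues with $u_3=-3G^2+79G^3+\cdots$ and $u_4=-24G^3+675G^4+\cdots$. Finally, $b_{i1}$ is the coefficient of $q^5$ in $FG^i$.
\end{proof}

Let $e_j:=\lfloor j/2\rfloor$. Let $o_j:=e_j$ for $j\ne2$, and $o_2:=0$. Define
$$\Lambda_o:=\Big\{x=\sum_{j\ge1}x_j5^{o_j}G^j\Big\},\qquad\Lambda_e:=\Big\{y=\sum_{j\ge1}y_j5^{e_j}G^j\Big\},$$
where the coordinates $x_j$ and $y_j$ lie in $\Z_5$ and tend to $0$. We write operators on the right, and put $xA:=x|U_5$ and $yB:=\frac15(Fy)|U_5$.

\begin{lem}\label{lattice}
We have $\Lambda_oA\subset\Lambda_e$ and $\Lambda_eB\subset\Lambda_o$, and the following hold modulo $5$.
\begin{enumerate}
\item[(i)] If $y=xA$, then every $y_j$ is a linear combination of $x_1$ and $x_2$, and
$$y_1\equiv x_1+x_2,\qquad y_2\equiv3x_1,\qquad y_3\equiv0.$$
\item[(ii)] If $x=yB$, then every $x_j$ with $j\ge2$ is a multiple of $y_1$, and
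$$x_1\equiv y_1+4y_2+y_3,\qquad x_2\equiv x_3\equiv y_1.$$
\end{enumerate}
\end{lem}

\begin{proof}
The matrix of $A$ is $(a_{ij}5^{o_i-e_j})$. Let $i\ge3$. The entry is divisible by $5$ if $e_j<e_i$. Otherwise $e_j\ge e_i\ge1$, and its order is at least $(4e_i+4e_j-7)/6>0$. For $i\le2$ and $j\ge2$ we have $\pi(a_{ij})\ge(5j-8)/6>e_j-1$, so the first two rows are integral. Since $\pi(a_{23})\ge2$, they begin $(1,3,0)$ and $(1,0,0)$ modulo $5$.

The matrix of $B$ is $(b_{ij}5^{e_i-o_j-1})$. Its first row is $(-4,61,-59,31,-45,5,0,\dots)$, and its first column is $(1,4,1,0,0,\dots)$ modulo $5$. For $i\ge2$ and $j\ge3$ the order of the entry is at least $(5j-6e_j+4e_i-10)/6$, which is positive because $5j-6e_j\ge8$. For $i\ge2$ and $j=2$ it is positive because $5\mid b_{i2}$ if $i\le3$, while $e_i\ge2$ if $i\ge4$.
\end{proof}

\begin{lem}\label{twist}
If $G=\sum\gamma(n)q^n$, then $G^2\equiv\sum\left(1-\leg n5\right)\gamma(n)q^n\pmod5$.
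\end{lem}

\begin{proof}
Modulo $5$, the function $G$ is congruent to $Y:=\eta(2\tau)^{16}/\eta(\tau)^8\in M_4(\Gamma_0(2))$. The operator $\theta$ raises weights modulo $5$ by $6$, and $E_4\equiv1$. So $G^2-G+\theta^2G$ is congruent to a form of weight $16$ on $\Gamma_0(2)$, for which Sturm's bound is $4$. Its expansion is $-5q^2+20q^3-80q^4+\cdots$, so it vanishes modulo $5$.
\end{proof}

Theorem \ref{family} is contained in the following exact statement.

\begin{thm}\label{exact}
Fix $k\ge0$ and $\epsilon=\pm1$. As $n$ runs over the integers with $24n-1=5^kN$ and $\leg N5=\epsilon$, the least value of $\pi(C(n))$ is $\kk+\delta(n)$.
\end{thm}

\begin{proof}
For $k=0$ use $C(0)=1$ and $C(2)=2$. Put $K_1:=G$, and let $K_{k+1}:=K_kA$ for odd $k$ and $K_{k+1}:=K_kB$ for even $k$. Since $F|U_5=5G$, induction gives
\begin{equation}\label{Kk}
g|U_5^k=5^{\kk}\cdot\begin{cases}g(5\tau)K_k,&\text{$k$ odd},\\ g(\tau)K_k,&\text{$k\geq 2$ even}.\end{cases}
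\end{equation}
By Lemma \ref{lattice}, the operator $M:=AB$ acts on the first two coordinates of $\Lambda_o$ by
\begin{equation}\label{Mbar}
(x_1,x_2)\longmapsto(3x_1+x_2,\ x_1+x_2)\pmod5.
\end{equation}
So the coordinates of $K_k$ modulo $5$ are as follows for odd $k$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$k$&1&3&5&7&9&11&13\\ \hline
$x_1$&1&3&0&4&1&1&2\\
$x_2$&0&1&4&4&3&4&0\\ \hline
$x_1+2x_2$&1&0&3&2&2&4&2\\
$x_1+x_2$&1&4&4&3&4&0&2\\ \hline
\end{tabular}
\end{center}
Replacing $k$ by $k+12$ multiplies a column by $2$.

Let $k$ be odd and write $K_k=\sum c_\nu q^\nu$. The series $q^{5/24}g(5\tau)$ is a unit of $\Z[[q^5]]$, and $\leg{24\nu-5}{5}=\leg\nu5$. Hence we need the least order of the $c_\nu$ with $\leg\nu5=\epsilon$. By Lemma \ref{twist}, these $c_\nu$ are congruent modulo $5$ to $x_1\gamma(\nu)$ if $\epsilon=1$, and to $(x_1+2x_2)\gamma(\nu)$ if $\epsilon=-1$. Since $\gamma(1)$ and $\gamma(2)$ are prime to $5$, the least order is positive exactly in the first two cases of the definition of $\delta$.

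In those cases $k\ge3$ and $5\nmid x_2$, and Lemma \ref{lattice}(ii) gives
$$K_k\equiv x_1G+x_2(G^2+5G^3)\pmod{25}.$$
It follows that $6c_1+c_4\equiv-20x_2$ and $3c_2+2c_3\equiv5x_2\pmod{25}$. So the least order is exactly $1$.

Now let $k\ge2$ be even, and let $x=K_{k-1}$ and $y=K_k$. Lemma \ref{lattice}(i) gives $K_k\equiv y_1G+5y_2G^2\pmod{25}$. By the table, $5\mid y_1$ exactly when $12\mid k$, and then $5\nmid y_2$. So $5^{-\delta(n)}K_k$ is integral, and is congruent modulo $5$ to a nonzero combination of $G$ and $G^2$. We have
\begin{align*}
gG&=q^{23/24}(1-5q+11q^2-20q^3+42q^4-\cdots),\\
gG^2&=q^{23/24}(q-7q^2+24q^3-63q^4+\cdots).
\end{align*}
The coefficients at the nonresidues $N=23,47$ form a matrix of determinant $1$, and those at the residues $N=71,119$ form a matrix of determinant $-399$. Therefore no nonzero combination vanishes modulo $5$ on either class.
\end{proof}

\section{Proof of Theorem \ref{complete}}

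Write $D(m,r)$ for the greatest common divisor in the theorem. Our first lemma uses the method of Radu \cite{Radu1,Radu2}, which was extended to eta-quotients in \cite{AK,Andersen}. It rests on the following form of the $q$-expansion principle \cite[VII, Cor.~3.12]{DR}. Let $h$ be a modular function on $\Gamma(L)$ with integer coefficients and no poles in the upper half plane. If $p^s$ exactly divides $L$, where $p$ is prime and $s\geq 0$, and if $\gamma\in\Gamma_0(p^s)$, then the coefficients of $h\circ\gamma$ are integral at all primes above $p$.

\begin{lem}\label{radu}
Let $m\geq 1$ and $r$ be arbitrary.
\begin{enumerate}
\item[(i)] $D(m,r)$ divides $a(N)$ whenever $N\equiv t^2(24r-1)\pmod{24m}$ with $(t,6m)=1$.
\item[(ii)] Every prime factor of $D(m,r)$ divides $m$ and is greater than $3$.
\end{enumerate}
\end{lem}

\begin{proof}
The form $g(24\tau)$ has weight $1/2$, level $576$ and character $\leg{12}{\cdot}$. Put $\beta=24r-1$, $L=24^4m^2$ and
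$$h_\beta:=g(24\tau)^{-1}\sum_{N\equiv\beta\ (\mathrm{mod}\ 24m)}a(N)q^N.$$
The sum is the average of the translates of $g(24\tau)$ by $\nu/24m$, weighted by $e^{-2\pi i\beta\nu/24m}$. For $\gamma=\left(\begin{smallmatrix}t&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(L)$ we have
$$\begin{pmatrix}1&\nu/24m\\0&1\end{pmatrix}\gamma=\gamma'\begin{pmatrix}1&d^2\nu/24m\\0&1\end{pmatrix},$$
where $\gamma'\in\Gamma_0(L)$ has bottom row $(c,\,d-cd^2\nu/24m)$, and hence the same multiplier as $\gamma$. So $h_\beta\circ\gamma=h_{t^2\beta}$. Applying the principle to $h_\beta/D(m,r)$ gives (i).

An integer congruent to $1$ modulo $24$ is a square modulo every power of $6$. So by (i) we may remove the factors $2$ and $3$ from $m$ without changing $D(m,r)$. Then
$$mh_\beta(\tau)=\sum_{\nu=0}^{m-1}e^{-2\pi i\beta\nu/m}\,\frac{g(24\tau+24\nu/m)}{g(24\tau)}.$$
If $x$ is rational with even denominator $s$, then $|g(x+iy)|\sim(sy)^{-1/2}e^{\pi/(12s^2y)}$ as $y\to0^+$. The denominator of $24^{-3}+24\nu/m$ is even, and is strictly smallest for $\nu=0$. Hence $mh_\beta\circ\gamma$ has constant term $1$ for $\gamma=\left(\begin{smallmatrix}1&0\\24^4&1\end{smallmatrix}\right)$. The principle applies to this $\gamma$ for every $p\nmid m$, and (ii) follows.
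\end{proof}

Next we recall the Hecke operators \cite{Shimura}. Let $f=\sum b(N)q^{N/24}$, where $f(24\tau)$ is weakly holomorphic of weight $w\in\frac12+\Z$, with real character $\chi$ and level prime to the prime $\ell\geq 5$. With $\varepsilon=\chi(\ell)\leg{-1}{\ell}^{w-1/2}$, put
\begin{equation}\label{T}
f|T_\ell:=\sum_N\Big(b(\ell^2N)+\varepsilon\leg N\ell\ell^{w-3/2}b(N)+\ell^{2w-2}b(N/\ell^2)\Big)q^{N/24}.
\end{equation}
Define $P_i$ as in the introduction, with $\ell^{2w-2}$ in place of $\ell^{-1}$. If $\ell^2\nmid N$, induction on $i$ shows that $b(\ell^{2i}N)$ is the coefficient of $q^{N/24}$ in
\begin{equation}\label{rec}
f\,\Big|\,\Big(P_{i+1}(T_\ell)-\varepsilon\leg N\ell\ell^{w-3/2}P_i(T_\ell)\Big).
\end{equation}

Suppose that $f=hP$, where $h$ is an eta-quotient of level $L\in\{2,10\}$ with $\ell\nmid L$, and $P$ is weakly holomorphic of even weight on $\Gamma_0(L)$. Since $\ell^2\equiv1\pmod{24}$, the usual criterion for eta-quotients shows that $h(\ell^2\tau)/h(\tau)$ is a modular function on $\Gamma_0(L\ell^2)$. We have
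\begin{equation}\label{trace}
(hP)|T_\ell=\ell^{2w-2}\,h\cdot\mathrm{Tr}\Big(\frac{h(\ell^2\tau)}{h(\tau)}P(\ell^2\tau)\Big),
\end{equation}
where the trace is from $\Gamma_0(L\ell^2)$ to $\Gamma_0(L)$. Indeed, the coset representatives can be chosen in $\Gamma(576L)$, and after $\tau\mapsto24\tau$ this is Shimura's definition by a double coset. In particular $(hP)|T_\ell$ is again $h$ times a form on $\Gamma_0(L)$.

\begin{lem}\label{periodic}
Let $f$ as above be a cusp form with $p$-integral rational coefficients, and let $m$ be prime to $6p$ and to the level. If $f\not\equiv0\pmod p$, then $f|U_m\not\equiv0\pmod p$.
\end{lem}

\begin{proof}
Let $\ell\mid m$. The reductions of the cusp forms of the given weight, level and character form a finite space stable under $T_\ell$. The recurrence for $P_i(T_\ell)$ on this space is reversible, so it is purely periodic. By \eqref{rec}, $f|U_\ell^{2i}\equiv f$ for some $i\ge1$. Hence a positive power of $U_m$ fixes $f$ modulo $p$.
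\end{proof}

The main step is the following.

\begin{thm}\label{other}
Let $\ell\ge7$ be prime, $k\ge0$ and $\epsilon=\pm1$. Then $a(\ell^kN)\not\equiv0\pmod\ell$ for some $N$ with $\leg N\ell=\epsilon$.
\end{thm}

We use theta cycles, as in \cite{KO,AB}. The two devices needed for progressions modulo $\ell$ itself, a companion of weight $5/2$ and a form of negative weight, appear in Wang's work \cite{Wang}. The passage to all $k$ requires Lemma \ref{frob} and the last part of the proof of Lemma \ref{nonzero}.

Let $X:=\eta(\tau)^{16}/\eta(2\tau)^8$ and $Z:=2E_2(2\tau)-E_2(\tau)$, and let $Y$ be as in the proof of Lemma \ref{twist}. The $\ell$-integral modular forms on $\Gamma_0(2)$ are the polynomials in $Y$ and $Z$ with $\ell$-integral coefficients, and
$$X=Z^2-64Y,\qquad g^{24}=X^4/Y.$$
Put $R:=\FF_\ell[Y,Z,1/XY]$. A \emph{form} of weight $w$ and \emph{type} $\rho$ will mean a product $f=g^\rho P$, with $\rho$ odd and $P\in R$ homogeneous of weight $w-\rho/2$. The type is defined modulo $24$, and $g$ counts as a unit. If $X^sY^t$ exactly divides $P$, put $\ord_0f=\rho/6+s$ and $\ord_\infty f=-\rho/24+t$. Then for $f\neq0$,
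\begin{equation}\label{valence}
w\ge4(\ord_0f+\ord_\infty f).
\end{equation}
We call $f$ \emph{cuspidal} if both orders are positive. A cuspidal form of type $1$ lies in $gY\,\FF_\ell[Y,Z]$, so it is zero if $w<9/2$.

Let $H$ and $S$ be the reductions of $E_{\ell-1}$ and $E_{\ell+1}$. We use these standard facts \cite{SwD,Katz}. The polynomial $H$ is squarefree and prime to $XYS$, so $S$ is a unit in $R/HR$. Two forms of the same type with the same nonzero expansion differ by a power of $H$. The weight left after removing all factors $H$ is the \emph{filtration}. The derivation $\partial=\theta-\frac w{12}E_2$ raises weights by $2$, and $\partial H=S/12$. It multiplies each of $g,X,Y$ by a constant times $Z$, so it preserves the type and lowers neither order. Finally, $\theta f$ is the expansion of the form
$$\Theta f:=H\partial f+\tfrac w{12}Sf$$
of weight $w+\ell+1$.

Write $f\sim f'$ if $f\equiv cS^if'\pmod H$ for some $c\in\FF_\ell^\times$ and $i\in\Z$. If $w\not\equiv0\pmod\ell$, then $\Theta f\sim f$. So $\theta$ raises a filtration not divisible by $\ell$ by exactly $\ell+1$.

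If $w\equiv0\pmod\ell$ and $\partial f=0$, then $f$ is the $\ell$th power of a form of type $\rho\ell$. To see this, write $f=g^{\rho\ell^2}P$. Then $P$ is killed by $\partial$ and by Euler's derivation. These are independent, so both partial derivatives of $P$ vanish.

\begin{lem}\label{frob}
If $f$ has weight $1/2$, then $f^{\ell^2}\equiv\pm\Theta^{(\ell-1)/2}f\pmod H$. For every form $f$ we have $f^{\ell^2}\sim f$.
\end{lem}

\begin{proof}
Lift $f$ to characteristic zero and apply $\ell T_\ell$. By \eqref{T} and \eqref{trace}, one of the forms $f^{\ell^2}\pm\Theta^{(\ell-1)/2}f$, of weight $\ell^2/2$, has the expansion of a form of weight $1/2$. It is therefore divisible by $H$. Since $\frac12+i\not\equiv0\pmod\ell$ for $0\le i<(\ell-1)/2$, we get $f^{\ell^2}\sim f$. For general $w$, apply this to $g$ and to $g^{1-2w}f$.
\end{proof}

\begin{lem}\label{drop}
Let $f\in g\,\FF_\ell[Y,Z]$ have weight $w\in\{\frac12,\ell-\frac12\}$, with $H\nmid f$ and $f|U_\ell=0$. Let $j$ be $(\ell-1)/2$ or $(\ell+1)/2$ respectively, so that $w+j\equiv0\pmod\ell$. Then $H^{j+2}$ divides $\Theta^{j+1}f$.
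\end{lem}

\begin{proof}
We have $\theta^{\ell-1}f=f$. Let $w_i>0$ be the filtration of $\theta^if$. Since $w_{\ell-1}=w<\ell+1$, we must have $w_{\ell-2}\equiv0\pmod\ell$. If $H^s$ exactly divides $\Theta^{j+1}f$, then $w_{j+1}\equiv s+1\pmod \ell$. Note that $j+1\le\ell-2$. If $s\le j+1$, induction gives $w_{j+1+i}\equiv s+1+i\not\equiv0$ for $0\le i\le\ell-3-j$. The last of these is a contradiction.
\end{proof}

\begin{lem}\label{nonzero}
For $k\ge1$, the reduction $f_k$ of $g|U_\ell^k$ is a cuspidal form not divisible by $H$. It has weight $\ell/2$ and type $\ell$ if $k$ is odd, and weight $\ell-\frac12$ and type $1$ if $k$ is even. For odd $k$ we also have $H\nmid\partial f_k$.
\end{lem}

\begin{proof}
Let $f$ have weight $w\in\{\frac12,\frac\ell2,\ell-\frac12\}$ and $\ord_0f>0$. The series $(f|U_\ell)^\ell=f-\theta^{\ell-1}f$ is a form of weight $w+\ell^2-1$ killed by $\Theta$. If it is nonzero, remove all factors $H$. What remains has weight divisible by $\ell$ and is killed by $\partial$, so it is an $\ell$th power. Thus $f|U_\ell$ is a form with $\ord_0>0$, whose weight $w'$ satisfies $w'<\ell+1$ and $\ell w'\equiv w\pmod{\ell-1}$. Up to subtracting a multiple of $\ell-1$, this forces $w'=\ell-\frac12$ if $w=\ell/2$, and $w'=\ell/2$ otherwise. So the $f_k$ are cuspidal forms of the stated weights and types, possibly zero.

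Suppose that $f_1=0$. By Lemma \ref{drop}, $\theta^{(\ell+1)/2}g$ is a form of weight $5/2$ in $g\,\FF_\ell[Y,Z]$, hence a multiple of $gZ=q^{-1/24}(1+21q+\cdots)$. Comparing the first two coefficients gives
$$21\equiv-3(-23)^{(\ell+1)/2}\equiv\pm69\pmod\ell.$$
This is impossible for $\ell\ge7$.

Now let $k$ be odd with $f_k\ne0$. Then $\partial f_k\ne0$, since there is no nonzero cuspidal form of weight $1/2$ and type $1$. As $\ell/2+2<\ell-1$, inequality \eqref{valence} shows that $H$ divides neither $f_k$ nor $\partial f_k$. The form $\partial f_k$ has expansion $\theta f_k$ and weight congruent to $2$ modulo $\ell$. Hence
\begin{equation}\label{step}
f_{k+1}^\ell=H^\ell f_k-\Theta^{\ell-2}\partial f_k\sim\partial f_k,
\end{equation}
and so $H\nmid f_{k+1}$.

It remains to show that $f_{k+2}\ne0$. Suppose otherwise, and put $j=(\ell+1)/2$ and $J=\Theta^jf_{k+1}$. The weight of $J$ is $\ell(\ell+4)/2$, so $\Theta J=H\partial J$, and Lemma \ref{drop} gives $H^{j+1}\mid\partial J$. By Lemma \ref{frob} and \eqref{step},
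$$J\sim f_{k+1}\sim f_{k+1}^{\ell^2}\sim(\partial f_k)^\ell.$$
The two ends have the same weight, so $H$ divides $J':=J-c(\partial f_k)^\ell$ for some $c\in\FF_\ell$. Also $\partial J'=\partial J$.

If a prime factor of $H$ divided $J'$ exactly $s$ times, with $1\le s\le j+1<\ell$, it would divide $\partial J'$ exactly $s-1$ times, because $\partial H$ is prime to $H$. Therefore $H^{j+2}\mid J'$. The quotient is a cuspidal form of type $1$ and weight $5/2$, so $J'=0$. Then $\theta^{j+1}f_{k+1}=0$, whence $f_{k+1}=\theta^{\ell-1}f_{k+1}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
Suppose that the theorem fails for $k$ and $\epsilon$. If $k\ge1$, then $\theta^{(\ell+1)/2}f_k=\pm\theta f_k$. But by Lemma \ref{nonzero}, the filtration of $\theta^if_k$ for $1\le i\le(\ell+1)/2$ is $\frac\ell2+2+(i-1)(\ell+1)$ if $k$ is odd, and $\ell-\frac12+i(\ell+1)$ if $k$ is even. So the two sides have different filtrations.

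If $k=0$, then $\theta^{(\ell-1)/2}g=\pm(g-f_1^\ell)$. By Lemma \ref{frob}, $H$ divides one of $(g^\ell\pm f_1)^\ell$, and therefore one of $g^\ell\pm f_1$. The quotient has weight $1-\ell/2$, with $\ord_\infty=-\ell/24$ and $\ord_0>0$. This contradicts \eqref{valence}.
\end{proof}

We can now prove Theorem \ref{complete}. By Lemma \ref{radu}(ii), it suffices to find the power of $p$ in $D(m,r)$ for each prime $p\ge5$ dividing $m$. Let $p^c$ exactly divide $m$.

Suppose that $p$ is the only prime factor of $m$ greater than $3$. By Lemma \ref{radu}(i), $D(m,r)$ is the greatest common divisor either of all the $a(p^cN)$, or of all the $a(p^kN)$ with $\leg Np=\epsilon$, for the values $k<c$ and $\epsilon$ determined by $24r-1$. Theorem \ref{exact} gives the result for $p=5$, and Theorem \ref{other} gives it for $p\ge7$.

Suppose instead that $24r\equiv1\pmod m$. Let $p^s$ be the largest power of $p$ dividing $g|U_p^c$. By the case just treated, $p^s$ is the power of $p$ predicted by the theorem. The series $p^{-s}g|U_p^c$ is congruent modulo $p$ to a cusp form of level $576$ in the variable $24\tau$. For $p\ge7$ this follows from Lemma \ref{nonzero}. For $p=5$ the proof of Theorem \ref{exact} gives a form $g^\rho Y(c_1E_4+c_2Y)$ with $\rho\in\{1,5\}$. By Lemma \ref{periodic}, applying $U_{m/p^c}$ leaves it nonzero modulo $p$. So $p^s$ exactly divides $D(m,r)$. \qed

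\section{Proof of Theorems \ref{extension} and \ref{hecke}}

Lovejoy and Ono \cite{LO} gain a power of $5$ for $p(n)$ from a Hecke eigenform modulo $5$, and Yang \cite{Yang} combines this with the periodicity of the Hecke recurrence. We follow both ideas, using a $5$-adic projector in the spirit of \cite[Appendix]{FKO}. The new feature is that the projector has rank two.

\begin{lem}\label{split}
There is an $M$-stable decomposition $\Lambda_o=W\oplus W'$ in which $W$ is free of rank one over $\Z_5[M|_W]\cong\mathcal O$, and $W'M\subset25W'$. For $x\in W'$, the $q$-expansion of $x$ is divisible by $5$, and that of $xA$ is divisible by $25$.
\end{lem}

\begin{proof}
Let $V\subset\Lambda_o/5\Lambda_o$ be defined by $x_1=x_2=0$. By Lemma \ref{lattice}, $M$ kills $V$ and acts on the quotient by \eqref{Mbar}. That map has order $24$, and its characteristic polynomial $z^2-4z+2$ is irreducible modulo $5$. So $M^{24}$ is an idempotent modulo $5$ with kernel $V$. The powers $M^{24\cdot5^s}$ converge to an idempotent lifting it. Let $W$ be its image and $W'$ its kernel. Then $W$ has rank two over $\Z_5$, with the stated structure, and $W'/5W'=V$.

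Let $x\in W'$. Then $5$ divides $x_1$ and $x_2$, and hence the $q$-expansion of $x$. By Lemma \ref{lattice}(i), $xA=5y$ with $y\in\Lambda_e$. Now $yB=xM/5$ lies in $W'$, so its first two coordinates are divisible by $5$. By Lemma \ref{lattice}(ii), $5\mid y_1$ and $yB\in5\Lambda_o$. Hence $5$ divides the $q$-expansion of $y$, and $xM\in25W'$.
\end{proof}

Let $\ell\ge7$ be prime. For a polynomial $x$ in $G$, define $x\mathcal T_\ell$ by
$$(g(5\tau)x)|T_\ell=g(5\tau)\cdot(x\mathcal T_\ell).$$
Here $w=1/2$ and $\varepsilon=\leg{60}{\ell}$ in \eqref{T}.

\begin{lem}\label{tij}
For $i\ge1$ we have $G^i\mathcal T_\ell=\sum_{j\ge1}t_{ij}G^j$, a finite sum with $\pi(t_{ij})\ge\max\{0,j-i\}$.
\end{lem}

\begin{proof}
By \eqref{trace}, $G^i\mathcal T_\ell$ is a modular function on $\Gamma_0(10)$. The form $g(5\tau)G^i$ vanishes at the cusps $\infty$, $0$ and $1/5$. So does its image under $T_\ell$, since the Hecke correspondence preserves each cusp of $\Gamma_0(10)$. The orders of $g(5\tau)$ at these cusps are $-5/24$, $1/6$ and $5/6$. Hence $G^i\mathcal T_\ell$ vanishes at $\infty$ and has no pole except at $1/2$. It is thus a polynomial in $G$ without constant term, and \eqref{T} shows that $\pi(t_{ij})\ge0$.

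Now apply the Atkin--Lehner involution at $5$ of $\Gamma_0(10\ell^2)$. It commutes with the trace in \eqref{trace}. By the transformation law of $\eta$, up to roots of unity it sends
$$G(\tau)\mapsto\frac1{5G(\tau)},\qquad G(\ell^2\tau)\mapsto\frac1{5G(\ell^2\tau)},\qquad\frac{g(5\ell^2\tau)}{g(5\tau)}\mapsto\frac{g(\ell^2\tau)}{g(\tau)}.$$
We obtain
$$g^{-1}\cdot\big((gG^{-i})|T_\ell\big)=\sum_j\zeta_{ij}5^{i-j}t_{ij}G^{-j}$$
with roots of unity $\zeta_{ij}$. The left side has a $5$-integral $q$-expansion, and $G^{-1}\in q^{-1}+\Z[[q]]$. So $\pi(t_{ij})\ge j-i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
Since $0\le o_{j+1}-o_j\le1$, Lemma \ref{tij} shows that $\mathcal T_\ell$ extends to $\Lambda_o$. On the series $g(5\tau)x$ the operator $M$ acts as $\frac15U_{25}$, so it commutes with $\mathcal T_\ell$. Therefore $\mathcal T_\ell$ preserves $W$ and $W'$, and acts on $W$ as a scalar $\lambda_\ell\in\mathcal O$.

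The first two coordinates of $G\mathcal T_\ell$ are $(t_{11},0)$ modulo $5$, so $\lambda_\ell\equiv t_{11}\pmod5$. The number $t_{11}$ is the coefficient of $q^{19/24}$ in $\frac15g|U_5|T_\ell$. This gives \eqref{lambda}.

Let $\alpha=\kk-1$ and $N'=(24n-1)/5^{2\alpha+1}$. By \eqref{Kk}, $5^{-\kk}C(n)$ is the coefficient of $q^{N'/24}$ in $g(5\tau)K_{2\alpha+1}$. By Lemma \ref{split},
$$K_{2\alpha+1}=GM^\alpha=x+25^\alpha x',\qquad x\in W,\quad x'\in W'.$$
The second term contributes a multiple of $5^{2\alpha+1}$. If $k=2\alpha+2$, then $5\mid N'$, so its contribution is a coefficient of $25^\alpha g(\tau)\cdot(x'A)$. In both cases it is divisible by $5^k$.

By \eqref{rec}, the contribution of the first term is a coefficient of
$$g(5\tau)\cdot\Big(x\prod_\ell Q_{\ell,n}(\mathcal T_\ell)\Big).$$
The product acts on $W$ as $\prod_\ell Q_{\ell,n}(\lambda_\ell)$, and $5$ is a uniformizer of $\mathcal O$. The theorem follows.
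\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
In both cases $e$ is odd, so $Q_{\ell,n}=P_{(e+1)/2}$. Modulo the relation $z^2-xz+\ell^{-1}=0$ we have
\begin{equation}\label{z}
z^i=P_iz-\ell^{-1}P_{i-1}.
\end{equation}
Taking powers shows that, in $\Z_5[x]$,
\begin{equation}\label{lift}
P_i\mid P_{si}\quad(s\ge1),\qquad P_{5i}\in(5P_i,\,P_i^5).
\end{equation}

For (b), note that $\lambda_\ell$ reduces into $\FF_5$ by \eqref{lambda}. The units of $\FF_5[z]/(z^2-\lambda_\ell z+\ell^{-1})$ modulo $\FF_5^\times$ form a group of order $4$, $5$ or $6$. Let $t_\ell$ be the order of $z$ in this group. By \eqref{z} and \eqref{lift}, $5^j$ divides $P_i(\lambda_\ell)$ whenever $t_\ell5^{j-1}\mid i$. Now Theorem \ref{hecke} gives (b). For $\ell=7$, the number $C(194)/5$ is the coefficient of $q^{38}$ in
$$q^{-19/24}g(5\tau)G\equiv(q;q)_\infty^2(q^2;q^2)_\infty(q^5;q^5)_\infty(q^{10};q^{10})_\infty\pmod5.$$
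Expanding shows that it is $3$ modulo $5$. So $\lambda_7\equiv3-7^{-1}\equiv0\pmod5$, and $t_7=2$.

For (a), let $\Lambda\supset\Lambda_o$ be the lattice with basis $5^{\lfloor(i-1)/2\rfloor}G^i$, $i\geq 1$. By Lemma \ref{tij}, $\mathcal T_\ell$ preserves $\Lambda$. Modulo $5$, its only possible off-diagonal entries are in positions $(i,i\pm1)$ with $i$ even. Hence $(\mathcal T_\ell^5-\mathcal T_\ell)^2\equiv0\pmod5$ on $\Lambda$.

For $x_0\in\FF_5$, the algebra $\FF_5[x,z]/((x-x_0)^2,\,z^2-xz+\ell^{-1})$ has dimension $4$. Its reduced quotient is $\FF_5$, $\FF_5\times\FF_5$ or $\FF_{25}$. So $z^{12}$ is the sum of an element of $\FF_5$ and a nilpotent, and $z^{60}\in\FF_5$. By \eqref{z}, $(x^5-x)^2$ divides $P_{60}$ modulo $5$. Thus $P_{60}(\mathcal T_\ell)$ is divisible by $5$ on $\Lambda$, and by \eqref{lift}, $P_i(\mathcal T_\ell)$ is divisible by $5^j$ whenever $12\cdot5^j\mid i$.

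Finally, by \eqref{Kk} and \eqref{rec}, $5^{-\kk}C(n)$ is a coefficient of $g(5\tau)\cdot\big(K_{2\alpha+1}P_{(e+1)/2}(\mathcal T_\ell)\big)$, where $\alpha=\kk-1$. Elements of $\Lambda$ have integral $q$-expansions, so this proves (a).
\end{proof}

\section{Concluding Remarks}

Two problems remain. First, we have not determined $D(m,r)$ for every composite $m$, and we do not claim that Theorems \ref{extension} and \ref{hecke} are sharp. A converse would require showing that the cusp forms above cannot vanish modulo $5$ on a square class at an auxiliary prime. The same difficulty arises for $p(n)$ in \cite{ABR}. Second, Garvan \cite{Garvan} explained the congruence for $M_e(5n+4)$ by the crank modulo $10$. It would be interesting to have a combinatorial reason for the extra factor of $5$ in $M_e(625n+224)$ and $M_e(625n+349)$.

\end{document}
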